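\documentclass[aps,amsfonts]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}
\newcommand{\bsigma}{\boldsymbol{\sigma}}

\title{Excited Levels and Spectral Gap of the Supersymmetric Oscillator with Spin Noncommutativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The supersymmetric oscillator of spin-noncommutative quantum mechanics is known to have infinitely many zero-energy states. We determine the structure of its whole spectrum for every nonzero value of the noncommutativity parameter $\theta$. The ground space contains exactly one multiplet of each total angular momentum $j$. In units of the oscillator quantum, the $n$-th excited level lies strictly between $n$ and $2n$, increases strictly with $j$, and tends to $2n$ as $j\to\infty$. Both bounds are optimal. The ground level is therefore the only one that remains infinitely degenerate. It is separated from the rest of the spectrum by a gap which decreases strictly from two quanta to one as $|\theta|$ grows. The integer levels are given by explicit polynomial equations. All the results persist when the momenta are also noncommutative.
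\end{abstract}
\maketitle

Noncommutative quantum mechanics can be made rotationally invariant by letting the commutator of two coordinates be proportional to the spin. Falomir, Gamboa, L\'opez-Sarri\'on, M\'endez and Pisani \cite{FGLMP} proposed this algebra, built a supersymmetric oscillator on it, and found a continuous family of zero-energy states that break rotational symmetry. The algebra was later derived from a pseudoclassical particle \cite{GKS}, and the zero modes were extended to noncommuting momenta \cite{FGLMR}. An exactly solvable oscillator is known for a different spin algebra \cite{Vasyuta}. For the model of \cite{FGLMP,FGLMR} we know of no result on the excited states, nor even on the existence of a gap. A gap does not follow from confinement, because the spin-orbit term allows arbitrarily large angular momenta at bounded energy.

In this paper we describe the entire spectrum without using perturbation theory in $\theta$. We order all the levels, enclose each of them between optimal bounds, and show how the gap depends on $\theta$.

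The closest result we know is Iwahara's recent ordering theorem for the $E\otimes e$ Jahn-Teller model \cite{Iwahara}. Its proof uses the growth of the centrifugal energy with $j$. That argument does not apply here, since the spin-orbit term competes with the centrifugal one, to the point that the lowest level does not depend on $j$ at all. We shall instead fix the energy and count the values of $j$ at which it can occur. We borrow the use of entire functions and of integer ``baselines'' from the Jahn-Teller and Rabi problems \cite{Judd,Braak}. The counting is modelled on Pontryagin's bound for the non-real eigenvalues of an operator that is self-adjoint in an indefinite metric \cite{Pontryagin}, but we give a direct proof.

Let us first recall the model. The coordinates obey $[\hat x_i,\hat x_j]=i\theta^2\epsilon_{ijk}s_k$ and are realized as $\hat{\mathbf x}=\mathbf x+\theta\mathbf s$, with $\mathbf s=\bsigma/2$. The supercharge of \cite{FGLMP} is $S=Q\otimes\sigma_-$, where
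\begin{equation}
Q=\frac{\bsigma\cdot(\nabla+\hat{\mathbf x})}{\sqrt2}=A+\lambda,\qquad
A=\bsigma\cdot\mathbf a,\qquad \mathbf a=\frac{\nabla+\mathbf x}{\sqrt2},\qquad \lambda=\frac{3\theta}{2\sqrt2}.
\label{Q}
\end{equation}
The Hamiltonian $H_s=\frac12\{S^\dagger,S\}$ has the two blocks $\frac12Q^\dagger Q$ and $\frac12QQ^\dagger$. Throughout, $E$ denotes an eigenvalue of $2H_s$, so that the oscillator quantum is $1$. With $N=\mathbf a^\dagger\cdot\mathbf a$, $r=|\mathbf x|$, $\sigma_r=\bsigma\cdot\mathbf x/r$ and $\rho=3\theta/2$, one has $A^\dagger A=N-\bsigma\cdot\mathbf L$ and
\begin{equation}
Q^\dagger Q=\frac12\left[-\nabla^2+(r+\rho\,\sigma_r)^2\right]-\bsigma\cdot\mathbf L-\frac32 .
\label{pos}
\end{equation}
Operators are understood as closures from finite combinations of oscillator states. Since parity reverses the sign of $A$, we may take $\theta>0$. We write $g=\lambda^2=9\theta^2/8$.

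The operator $Q$ commutes with $\mathbf J=\mathbf L+\mathbf s$. Fix the quantum numbers $j,m$ and put
\[
l=j-\tfrac12,\qquad \mu=j+\tfrac12 .
\]
This sector contains exactly one oscillator state $e_k$ with $N=l+k$ for each $k\ge0$. For even $k$ it has orbital momentum $l$ and $\bsigma\cdot\mathbf L=l$. For odd $k$ it has orbital momentum $l+1$ and $\bsigma\cdot\mathbf L=-l-2$. As $A$ lowers $N$ by one, the phases can be chosen so that
\begin{equation}
Ae_k=\sqrt{d_k}\,e_{k-1},\qquad
d_k=\begin{cases}k,& k\ \text{even},\\ k+2\mu,& k\ \text{odd}.\end{cases}
\label{shift}
\end{equation}
This is the Wigner, or para-Bose, algebra, whose role in the Dirac oscillator is well known \cite{Wigner}. In this sector $Q^\dagger Q$ is thus a Jacobi matrix $h_\mu$, and its eigenvalue equation for $f=\sum_kf_ke_k$ reads
\begin{equation}
\lambda\sqrt{d_k}\,f_{k-1}+(d_k+g)f_k+\lambda\sqrt{d_{k+1}}\,f_{k+1}=Ef_k .
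\label{jacobi}
\end{equation}

The physical values are $\mu=1,2,\dots$, but we shall let $\mu$ be any non-negative real number. The matrix $h_0$ is a displaced oscillator, with eigenvalues $0,1,2,\dots$. The difference $h_\mu-h_0$ is bounded and analytic in $\mu$ for ${\rm Re}\,\mu>-\frac12$, so $h_\mu$ has discrete spectrum. By (\ref{jacobi}) an eigenvector is determined by $f_0$. Hence $f_0\neq0$, and the eigenvalues are simple:
\[
E_0(\mu)<E_1(\mu)<E_2(\mu)<\cdots,\qquad E_n(0)=n .
\]
Simple isolated eigenvalues of an analytic family are analytic \cite{Kato}, so each $E_n(\mu)$ is real analytic for $\mu\ge0$.

The $E_n$ are also continuous in $\lambda$, including at $\lambda=0$, because $A+A^\dagger$ has relative bound zero with respect to $N$. At $\lambda=0$ they are the numbers $d_k$ in increasing order, that is, $E_n=\min(2n,n+\mu)$ for integer $\mu$. Every even level is then infinitely degenerate. These are the familiar levels of the Dirac oscillator, or three-dimensional Landau levels \cite{Dirac}.

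\medskip

The ground space can now be found completely. The equation $Q^\dagger f=0$ gives successively $f_0=0$, $f_1=0,\dots$, whereas $Qf=0$ has the single normalizable solution $f_k\propto(-\lambda)^k/\sqrt{d_1\cdots d_k}$. Therefore $E_0(\mu)=0$, and there is exactly one zero-energy multiplet for each $j$. In position space it is
\begin{equation}
\Psi_{jm}\propto e^{-r^2/2}\left[i_l(\rho r)-i_{l+1}(\rho r)\,\sigma_r\right]\Omega_{jm},
\label{zero}
\end{equation}
where $\Omega_{jm}$ is the normalized spinor harmonic of orbital momentum $l$, and $i_l$ is the modified spherical Bessel function. One checks (\ref{zero}) using $\bsigma\cdot\nabla=\sigma_r(\partial_r-\bsigma\cdot\mathbf L/r)$, $i_l'-l\,i_l/z=i_{l+1}$ and $i_{l+1}'+(l+2)i_{l+1}/z=i_l$.

The states of \cite{FGLMP} are proportional to $e^{-r^2/2+\rho\mathbf k\cdot\mathbf x}\chi$, with $\mathbf k^2=1$ and $(\mathbf k\cdot\bsigma)\chi=-\chi$. Those with real $\mathbf k$ already span the ground space. Indeed, their closed span is rotationally invariant. For $\mathbf k$ along the third axis, the expansion $e^{\rho r\cos\vartheta}=\sum_l(2l+1)i_l(\rho r)P_l(\cos\vartheta)$ shows that the state has a nonzero component in every $j$. Since each $j$ occurs only once, the span contains all the multiplets (\ref{zero}).

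The operators $QQ^\dagger$ and $Q^\dagger Q$ have the same nonzero spectrum. Each $E_n(\mu)$ with $n\ge1$ therefore contributes $2(2j+1)$ states to the spectrum of $2H_s$, and there are no other excited states. Our main result is that, \emph{for every $\theta\neq0$ and every $n\ge1$,}
\begin{equation}
n<E_n(1)<E_n(2)<E_n(3)<\cdots<2n,\qquad \lim_{\mu\to\infty}E_n(\mu)=2n .
\label{main}
\end{equation}
\emph{Moreover, for each fixed $\mu=1,2,\dots$,}
\begin{equation}
\lim_{|\theta|\to\infty}E_n(\mu)=n,\qquad\text{\emph{and $E_1(\mu)$ is strictly decreasing in $|\theta|$.}}
\label{main2}
\end{equation}

\medskip

To prove (\ref{main}) we begin with an estimate at large $\mu$. Let $f$ be normalized and satisfy the $n$ conditions $f_0=f_2=\dots=f_{2n-2}=0$. Split it into its parts $f^e$ and $f^o$ with even and odd $k$. The even and odd parts of $Qf$ are $Af^o+\lambda f^e$ and $Af^e+\lambda f^o$, so (\ref{shift}) gives
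\[
\|Qf\|\ge\sqrt{1+2\mu}\,\|f^o\|-\lambda,\qquad \|Qf\|\ge\sqrt{2n}\,\|f^e\|-\lambda\|f^o\| .
\]
Put $\delta=(\sqrt{2n}+\lambda)/\sqrt{1+2\mu}$, and take $\mu$ so large that $\delta<1$. Either $\|Qf\|>\sqrt{2n}$, or the first inequality gives $\|f^o\|\le\delta$. In both cases $\|Qf\|\ge\sqrt{2n(1-\delta^2)}-\lambda\delta$. The min-max principle then yields
\begin{equation}
\liminf_{\mu\to\infty}E_n(\mu)\ge2n .
\label{liminf}
\end{equation}

Next we turn (\ref{jacobi}) into a differential system. Let $\mu>0$, and let $f$ be a real eigenvector with $E>0$ and $f_0>0$. Define
\begin{equation}
P(t)=\sum_{k\ge0}p_kt^k,\qquad p_k=\frac{(-\lambda)^kf_k}{\sqrt{d_1\cdots d_k}} .
\label{P}
\end{equation}
Up to a rescaling, this is the Bargmann transform of the para-Bose oscillator \cite{Rosenblum}. The function $P$ is entire, because $f_k$ is bounded and $d_1\cdots d_k\ge k!$. Equation (\ref{jacobi}) becomes $(d_k+g)p_k-gp_{k-1}-d_{k+1}p_{k+1}=Ep_k$, that is,
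\begin{equation}
(1-t)\left[gP(t)-P'(t)-\mu\,\frac{P(t)-P(-t)}{t}\right]=EP(t).
\label{dunkl}
\end{equation}
Consequently $U=(U_1,U_2)=t^\mu\big(P(t),P(-t)\big)$ is analytic for $t>0$ and satisfies
\begin{equation}
U_1'=\Big(g-\frac{E}{1-t}\Big)U_1+\frac\mu t\,U_2,\qquad
U_2'=-\Big(g-\frac{E}{1+t}\Big)U_2+\frac\mu t\,U_1 .
\label{U}
\end{equation}

Both components of $U$ are positive on $0<t<1$. They are so for small $t$, and they cannot vanish together, by uniqueness. At a first zero of one of them, (\ref{U}) would make its derivative positive, which is impossible. The second equation then shows that $e^{gt}(1+t)^{-E}U_2$ is increasing on this interval. Hence $U_2(1)>0$, and we normalize $U_2(1)=1$.

Expand now $U_1=\sum_k\alpha_k(1-t)^k$ and $U_2=\sum_k\beta_k(1-t)^k$. From (\ref{U}) we get $\alpha_0=0$, $\beta_0=1$ and
\begin{align}
(E-k-1)\,\alpha_{k+1}&=g\alpha_k+\mu\sum_{i\le k}\beta_i, \label{alpha}\\
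(k+1)\,\beta_{k+1}&=g\beta_k-\sum_{i\le k}\left(2^{\,i-k-1}E\beta_i+\mu\alpha_i\right). \label{beta}
\end{align}
If $E$ is not an integer, induction shows that \emph{$\alpha_k$ and $\beta_k$ are polynomials in $\mu$ of degree at most $k$}, whose coefficients depend only on $E$ and $g$.

Finally, on $0<t<1$ put $Y=(1-t^2)^{-E/2}U$. The system takes the symmetric form
\begin{equation}
Y_1'=VY_1+\frac\mu t\,Y_2,\qquad Y_2'=-VY_2+\frac\mu t\,Y_1,\qquad V=g-\frac{E}{1-t^2}.
\label{Y}
\end{equation}
Suppose that $Y$ and $\tilde Y$ come from eigenvectors with the same $E$ and $g$, but with parameters $\mu$ and $\tilde\mu$. Then $V$ cancels in the derivative of $Y_1\tilde Y_2+Y_2\tilde Y_1$. Since $Y$ and $\tilde Y$ vanish at $t=0$, we obtain, for $0<T<1$,
\begin{equation}
\int_0^T\big(Y_1\tilde Y_1+Y_2\tilde Y_2\big)\frac{dt}{t}
=\frac{\big(Y_1\tilde Y_2+Y_2\tilde Y_1\big)(T)}{\mu+\tilde\mu}
=(1-T)^{-E}\,\Phi(T),
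\label{green}
\end{equation}
with $\Phi$ analytic at $T=1$. This includes the case $\tilde\mu=\mu$. When $E$ is not an integer, a function of this form either vanishes identically or behaves as a non-integer power of $1-T$. Thus \emph{it cannot have a finite nonzero limit as $T\to1$}.

\medskip

These facts lead to the central step: \emph{for fixed $g>0$, a non-integer $E>0$ is an eigenvalue of $h_\mu$ for at most}
\begin{equation}
K=\left\lfloor\frac{E+1}{2}\right\rfloor
\label{K}
\end{equation}
\emph{values of $\mu>0$.}

Suppose, on the contrary, that there are $K+1$ distinct values $\mu_0,\dots,\mu_K$, with solutions $U^{(i)}$ and $Y^{(i)}$. Choose real numbers $c_0,\dots,c_K$, not all zero, such that
\[
\sum_ic_i\,\mu_i^{\,q}=0\qquad(0\le q<K).
\]
By the polynomial dependence of $\alpha_k$ and $\beta_k$ on $\mu$, the Taylor coefficients of $\sum_ic_iU^{(i)}$ at $t=1$ vanish below order $K$. Hence $Z=\sum_ic_iY^{(i)}$ satisfies $|Z|^2=O\big((1-t)^{2K-E}\big)$. Since $2K-E>-1$, the integral
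\[
I(T)=\int_0^T|Z|^2\,\frac{dt}{t}
\]
has a finite limit as $T\to1$. On the other hand, by (\ref{green}), $I(T)$ is $(1-T)^{-E}$ times a function analytic at $T=1$. The limit must therefore be zero, and so $Z\equiv0$. But near $t=0$ each $Y^{(i)}$ behaves as a nonzero multiple of $t^{\mu_i}(1,1)$, and the exponents are distinct. The $Y^{(i)}$ are thus linearly independent, and this contradiction proves the claim.

The bound (\ref{K}) is always attained. The number of integers $n$ with $E/2<n<E$ is
\[
\lfloor E\rfloor-\lfloor E/2\rfloor=K .
\]
For each of them $E_n(0)=n<E$, while (\ref{liminf}) gives $E_n(\mu)>E$ for large $\mu$. So $E_n(\mu)=E$ for some $\mu>0$. Different $n$ give different $\mu$, because the spectrum of $h_\mu$ is simple. These $K$ values leave room for no others. We conclude that, for $n\ge1$, \emph{the function $E_n(\mu)$ takes each non-integer value in $(n,2n)$ exactly once, and takes no other non-integer value.}

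By continuity, $n\le E_n(\mu)\le2n$, and (\ref{liminf}) then gives the limit in (\ref{main}). If $E_n(\mu)>E_n(\mu')$ for some $\mu<\mu'$, a non-integer value between these two would be taken both in $(0,\mu)$ and in $(\mu,\mu')$. Hence $E_n$ is non-decreasing. Being analytic and not constant, it is strictly increasing on $\mu\ge0$. This proves (\ref{main}).

\medskip

Let us now vary $\theta$. The spinor $\Xi=(1-\sigma_r)\Omega_{jm}/\sqrt2$ is normalized, satisfies $\sigma_r\Xi=-\Xi$, and has mean values $\langle\mathbf L^2\rangle=\mu^2$ and $\langle\bsigma\cdot\mathbf L\rangle=-1$. Take $\Psi=r^{-1}\varphi(r-\rho)\,\Xi$, with $\varphi$ smooth and compactly supported and $\rho$ large. Then $\|\Psi\|=\|\varphi\|$, and (\ref{pos}) gives
\begin{equation}
\|Q\Psi\|^2=\frac12\int\left[|\varphi'|^2+\Big(y^2-1+\frac{\mu^2}{(\rho+y)^2}\Big)|\varphi|^2\right]dy .
\end{equation}
As $\rho\to\infty$ this tends to the energy of a one-dimensional oscillator with levels $0,1,2,\dots$. For any $\epsilon>0$ there is an $(n+1)$-dimensional space of such $\varphi$ on which the limiting energy is at most $(n+\epsilon)\|\varphi\|^2$. The min-max principle gives $\limsup_{\theta\to\infty}E_n(\mu)\le n$. Together with $E_n(\mu)>n$, this is the first statement in (\ref{main2}).

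For the second, suppose that $E_1(\mu)$ has the same value $E$ at two couplings $g,\tilde g>0$, with solutions $Y$ and $\tilde Y$. By (\ref{main}), $1<E<2$. Equation (\ref{Y}) now gives
\begin{equation}
(g-\tilde g)\int_0^T\big(Y_1\tilde Y_2+Y_2\tilde Y_1\big)\,dt=\big(Y_1\tilde Y_2-Y_2\tilde Y_1\big)(T).
\end{equation}
The integrand is positive. It is also $O\big((1-t)^{1-E}\big)$, because $\alpha_0=0$, so the integral has a finite positive limit as $T\to1$. The right-hand side is again $(1-T)^{-E}$ times an analytic function, and cannot have a finite nonzero limit. Therefore $g=\tilde g$. Thus $E_1(\mu)$ is a continuous one-to-one function of $g>0$, with limits $2$ at $g=0$ and $1$ at infinity. It is then strictly decreasing, and (\ref{main2}) is proved.

One can read off the spectrum of the full Hamiltonian from these results. Only finitely many $n$ contribute to a bounded energy interval, and for each $n$ the levels accumulate only at $2n$, from below. The essential spectrum of $2H_s$ is therefore $\{0,2,4,\dots\}$ for all $\theta$. For $\theta\neq0$, a given $E>0$ occurs for at most one $j$ for each $n$ with $E/2<n<E$. Every excited level thus has finite degeneracy: the dipole interaction splits all the Landau levels except the lowest one.

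The first excited level has $n=1$ and $j=\frac12$, and is exactly fourfold degenerate. The gap of $H_s$ is $\Delta(\theta)=\frac12E_1(1)$, and it satisfies
\begin{equation}
\tfrac12<\Delta(\theta)<1\quad(\theta\neq0),\qquad \Delta(0)=1,\qquad \Delta(\theta)\searrow\tfrac12\quad\text{as }|\theta|\to\infty .
\label{gap}
\end{equation}
In particular, under any bounded self-adjoint perturbation of norm less than $\frac14$, the ground space becomes an infinite-dimensional band that is still separated from the rest of the spectrum, whatever the value of $\theta$.

\medskip

The integer energies, which were left aside in the counting, can be found algebraically. They are the analogues of Judd's isolated solutions \cite{Judd}. If $E=\nu$ is a positive integer, the left-hand side of (\ref{alpha}) vanishes at $k=\nu-1$. An eigenvalue at $\nu$ therefore requires
\begin{equation}
C_\nu(\mu,g):=g\alpha_{\nu-1}+\mu\sum_{i<\nu}\beta_i=0,
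\label{C}
\end{equation}
where the coefficients are the polynomials computed from (\ref{alpha}) and (\ref{beta}) with $E=\nu$, $\alpha_0=0$ and $\beta_0=1$.

This condition is also sufficient. We use the standard fact that a formal power-series solution of a linear system converges near a point where the coefficient matrix has a simple pole \cite{CL}. If $C_\nu=0$, then $\beta_0$ and $\alpha_\nu$ can be chosen freely, so every solution of (\ref{U}) is analytic at $t=1$. Let $P$ be the power-series solution of (\ref{dunkl}) with $p_0=1$. The pair $(P(t),P(-t))$ solves a system whose only finite singularities are simple poles at $0$ and $\pm1$. Hence $P$ converges for $|t|<1$, is analytic at $t=\pm1$, and is entire. The coefficients of the system are bounded at infinity, so $P$ has exponential type and $|p_k|\le c^{k+1}/k!$ for some constant $c$. Since $d_1\cdots d_k\le(1+2\mu)^kk!$, the $f_k$ in (\ref{P}) decay faster than any power of $k$ and define an eigenvector.

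By the strict monotonicity in $\mu$, the positive zeros of $C_\nu(\cdot,g)$ correspond one-to-one to the levels with $\nu/2<n<\nu$. The number of eigenvalues of $h_\mu$ below $\nu$ is consequently $\lfloor\nu/2\rfloor+1$ plus the number of distinct zeros larger than $\mu$. A finite computation thus fixes the integer part of any level. The first polynomials are
\begin{equation}
C_1=\mu,\qquad C_2=2g\mu,\qquad C_3=\frac\mu4\left(8g^2-4g+1-\mu^2\right).
\end{equation}
For example, $E_2(\mu)=3$ exactly when $\mu^2=8g^2-4g+1$. For $j=\frac12$ this level equals $3$ at $\theta=0$, lies above $3$ for $0<\theta<\frac23$, and lies below $3$ for $\theta>\frac23$. The monotonicity in $\theta$ stated in (\ref{main2}) therefore cannot be extended to all levels.

The same analysis covers the model of \cite{FGLMR}, where in addition $\hat{\mathbf p}=\mathbf p+\kappa\mathbf s$. There $Q$ is replaced by
\[
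\frac{\bsigma\cdot(\hat{\mathbf p}-i\hat{\mathbf x})}{\sqrt2}=-i\left[A+\frac{3(\theta+i\kappa)}{2\sqrt2}\right].
\]
Since $e^{i\phi N}Ae^{-i\phi N}=e^{-i\phi}A$, this operator is unitarily equivalent to (\ref{Q}), up to an overall phase, with $\theta$ replaced by $\sqrt{\theta^2+\kappa^2}$. The equivalence commutes with $\mathbf J$, so all the statements about levels and multiplicities hold with this replacement.

In conclusion, the zero modes found in \cite{FGLMP} span the whole ground space, which is the only infinitely degenerate level once $\theta\neq0$. Above it the spectrum consists of the ordered sequences (\ref{main}), and the gap obeys the optimal bounds (\ref{gap}). We have not obtained a closed formula for a generic level, and our proofs concern a single particle of spin $\frac12$. Whether the degeneracy and the gap survive for higher spin, or in the interacting gases envisaged in \cite{FGLMP}, is not decided here.

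\end{document}
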